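\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amssymb}

\title{Finite-dimensionality of coinvariants of vector fields by
counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\mfv}{\mathfrak{v}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Spec}{\operatorname{\mathsf{Spec}}}

\begin{document}

\begin{abstract}
  We give a short, elementary proof of the theorem of Etingof and
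  Schedler that a Lie algebra of vector fields with finitely many
  leaves on an affine scheme of finite type has a finite-dimensional
  space of coinvariant functions. The original argument rests on the
  theorem that direct images preserve holonomic $\caD$-modules. Ours
  needs only the Nullstellensatz and the dimension of varieties: we
  multiply by a formal exponential and compare two counts of
  monomials. The comparison also bounds the dimension of the
  coinvariants.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Coinvariants on affine schemes}
Throughout, $\bk$ is an algebraically closed field of characteristic
zero, $X = \Spec \cO_X$ is an affine $\bk$-scheme of finite type,
possibly singular or nonreduced, and $\mfv$ is a Lie algebra of
derivations of $\cO_X$, possibly infinite-dimensional. Points are always
closed. For $p \in X$, let $\mfv|_p \subseteq T_pX$ be the space of
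values at $p$ of the elements of $\mfv$. Let $\mfv(\cO_X)$ be the
$\bk$-span of the functions $\xi(f)$ with $\xi \in \mfv$ and
$f \in \cO_X$, and set
\[
(\cO_X)_\mfv := \cO_X / \mfv(\cO_X).
\]
The purpose of this note is to give a simpler proof of the following
result of Etingof and Schedler \cite[Theorem 1.1]{ES12}.
\begin{theorem}\label{t:main}
  Assume that
  \begin{equation}\label{e:hyp}
    \dim \{p \in X \mid \dim \mfv|_p \leq i\} \leq i
    \quad \text{for every } i \geq 0.
  \end{equation}
  Then $\dim (\cO_X)_\mfv < \infty$.
\end{theorem}
A \emph{leaf} is a connected locally closed subvariety
$Y \subseteq X_\red$ with $\mfv|_p = T_pY$ for all $p \in Y$. A point of
$Y$ with $\dim \mfv|_p \leq i$ can only lie on irreducible components of
$Y$ of dimension at most $i$. So \eqref{e:hyp} holds when finitely many
leaves cover $X$, and we obtain the geometric form of the theorem,
\cite[Theorem 2.9]{ES12}:
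\begin{corollary}
  If $X_\red$ is a finite union of leaves, then
  $\dim (\cO_X)_\mfv < \infty$.
\end{corollary}
For Hamiltonian vector fields, this is the finite-dimensionality of the
zeroth Poisson homology of an affine variety with finitely many
symplectic leaves \cite{ES10}. That in turn extends the case of finite
quotients of symplectic vector spaces, due to Berest, Etingof, and
Ginzburg \cite[\S 7]{BEG}.

The proof in \cite{ES12}, which is also the one in the survey
\cite[\S 4]{ES17}, realizes $(\cO_X)_\mfv$ as the underived direct image
to a point of a $\caD$-module $M(X,\mfv)$. A short dimension count shows
that $M(X,\mfv)$ is holonomic. The difficulty lies in the theorem which
is then quoted, that direct images preserve holonomicity
\cite[\S 3.2]{HTT}. The usual elementary route to the case required
\cite[Chapter 1]{Bjo} develops the dimension theory of modules over the
Weyl algebra, including Hilbert polynomials and Bernstein's inequality,
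and then removes the variables one at a time. To apply it here, one must
also show that the order filtration and the Bernstein filtration assign
the same dimension to a module. We know of no earlier proof of Theorem
\ref{t:main} which avoids the theory of holonomic modules.

\subsection{Method and outline of the paper}
Embed $X$ in $\bA^n$, with coordinates $x_1, \ldots, x_n$, and adjoin
variables $t_1, \ldots, t_n$. We study the space $N$ of polynomials
$u(x,t)$ such that every $t$-coefficient of $u\,e^{t \cdot x}$ vanishes
in the coinvariants. Looking at \emph{lowest} terms in $t$, each
independent coinvariant yields an independent copy of $\bk[t]$ in
$\bk[x,t]/N$. Looking at \emph{highest} terms in $t$, this quotient grows
no faster than a fixed number of polynomial rings in $n$ variables. The
theorem follows by comparing the two.

The complete proof is \S \ref{s:count}. It quotes only the
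Nullstellensatz and two facts about a morphism of varieties: the closure
of the image has dimension at most that of the source, and the source has
dimension at most that of the target plus the largest dimension of a
fiber. In \S \ref{s:ex}, which is not needed for the proof, we give
examples and extend the argument to differential operators.

Several of the ideas have earlier sources. The estimate $\dim Z \leq n$
in \S \ref{ss:elim} is the dimension count of \cite{ES10,ES12}. Pairing
with $e^{t \cdot x}$ is the Fourier transform, which was applied to
Poisson traces in \cite[\S 7]{BEG}; see also \cite[\S 1]{EGPRS}. There,
thanks to a grading, traces become polynomials, which can be expanded at
a generic point. Proposition \ref{p:lower} needs no grading, and is a dual
form of the classical bound on the number of power series solutions of a
differential system by its rank. Proving finiteness by comparing rates of
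growth goes back to Bernstein \cite{Ber}. Relations in any $n+1$ of the
$2n$ variables appear in Zeilberger's work \cite{Zei} and give a folklore
criterion for holonomicity \cite[Theorem 1]{Bro}. Leading monomials and
the use of large weights are standard in Gr\"obner basis theory
\cite{SST}. Our contribution is to combine these ideas so that no
theorem about $\caD$-modules, and no induction on $n$, is required.

\section{The counting argument}\label{s:count}
Fix a closed embedding $X \subseteq \bA^n = \Spec \bk[x_1, \ldots, x_n]$
with $n \geq 1$, and let
$S := \bk[x_1, \ldots, x_n, t_1, \ldots, t_n]$. We use multi-indices
$a, b$, and write $|a| := \sum_i a_i$. For $u \in S$, let $\bar u$ be its
image in $\cO_X[t]$. Set
\[
E := \exp(t_1 \bar x_1 + \cdots + t_n \bar x_n) \in \cO_X[\![t]\!].
\]

\subsection{The space of relations}
\begin{definition}
  Let $N \subseteq S$ be the vector space of those $u$ for which all
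  coefficients of the power series $\bar u E \in \cO_X[\![t]\!]$ lie in
  $\mfv(\cO_X)$.
\end{definition}
We caution that $N$ need not be an ideal. However, power series with
coefficients in $\mfv(\cO_X)$ are preserved by $t_i$ and by
$\partial/\partial t_i$, and $\partial E/\partial t_i = \bar x_i E$.
Therefore,
\begin{equation}\label{e:stable}
  u \in N \quad \Rightarrow \quad t_i u \in N \quad \text{and} \quad
  x_i u + \frac{\partial u}{\partial t_i} \in N.
\end{equation}
\begin{proposition}\label{p:lower}
  If $f_1, \ldots, f_r \in \bk[x]$ are linearly independent in
  $(\cO_X)_\mfv$, then the elements $f_j t^b$, for all $j$ and $b$, are
  linearly independent in $S/N$.
\end{proposition}
\begin{proof}
  Write a nontrivial linear combination as $u = \sum_b g_b t^b$, with
  each $g_b$ in the span of the $f_j$. Choose $b$ with $g_b \neq 0$ and
  $|b|$ minimal. As $E$ has constant term $1$, the coefficient of $t^b$
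  in $\bar u E$ is $\bar g_b$, which is not in $\mfv(\cO_X)$. Hence
  $u \notin N$.
\end{proof}

\subsection{Growth of the quotient and proof of Theorem \ref{t:main}}
In \S \ref{ss:upper-pf} we will prove the following upper bound.
\begin{proposition}\label{p:upper}
  Assume \eqref{e:hyp}. There is an integer $K \geq 1$ such that, for
  every integer $w \geq 0$, the monomials $x^a t^b$ with
  $|a| + K|b| \leq w$ span a subspace of $S/N$ of dimension at most
  $\binom{2n}{n} K^n \binom{w+n}{n}$.
\end{proposition}
\begin{proof}[Proof of Theorem \ref{t:main}]
  Let $f_1, \ldots, f_r \in \bk[x]$ be linearly independent in
  $(\cO_X)_\mfv$, and of degree at most $d$. The elements $f_j t^b$ with
  $|b| \leq m$ lie in the subspace of Proposition \ref{p:upper} for
  $w = Km+d$. By Proposition \ref{p:lower},
  \[
  r \binom{m+n}{n} \leq \binom{2n}{n} K^n \binom{Km+d+n}{n}.
  \]
  Divide by $\binom{m+n}{n}$ and let $m \to \infty$. The dependence on
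  $d$ disappears, and we get $r \leq \binom{2n}{n} K^{2n}$. Thus
  \begin{equation}\label{e:bound}
    \dim (\cO_X)_\mfv \leq \binom{2n}{n} K^{2n}. \qedhere
  \end{equation}
\end{proof}

\subsection{Elimination of variables}\label{ss:elim}
The hypothesis \eqref{e:hyp} enters only through the next lemma.
\begin{lemma}\label{l:elim}
  Assume \eqref{e:hyp}. For every set $U$ of $n+1$ of the $2n$ variables
  of $S$, there is a nonzero $Q_U \in N$ whose part of highest degree in
  $t$ involves only the variables in $U$.
\end{lemma}
\begin{proof}
  For $\xi \in \mfv$, set $\sigma_\xi := \sum_i t_i\, \xi(\bar x_i)$. Let
  $\mfa \subseteq \cO_X[t]$ be the ideal generated by the $\sigma_\xi$,
  and let $Z \subseteq X \times \bA^n$ be its zero set. The fiber of $Z$
  over $p \in X$ is the annihilator of $\mfv|_p \subseteq \bk^n$. The
  locus where $\dim \mfv|_p = i$ is locally closed, since it is given by
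  a rank condition. It has dimension at most $i$, and the fibers over it
  have dimension $n-i$. Hence $\dim Z \leq n$.

  The projection $Z \to \bA^{n+1}$ to the coordinates in $U$ therefore
  does not have dense image, so some nonzero $P \in \bk[U]$ vanishes on
  $Z$. By the Nullstellensatz, after replacing $P$ by a power, we have
  $\bar P \in \mfa$. The ideal $\mfa$ is graded by degree in $t$, so we
  may further replace $P$ by a nonzero homogeneous component, of degree
  $e$ in $t$, say. Then
  \[
  \bar P = \sum_l \sigma_{\xi_l} h_l,
  \]
  a finite sum with $\xi_l \in \mfv$ and $h_l \in \cO_X[t]$ homogeneous
  of degree $e-1$ in $t$ (the sum is empty if $e=0$).

  Let $\mfv$ act on $\cO_X[\![t]\!]$ coefficientwise, so that
  $\xi(E) = \sigma_\xi E$. Lift $\sum_l \xi_l(h_l)$ to a polynomial
  $H \in S$ homogeneous of degree $e-1$ in $t$ (with $H=0$ if $e=0$), and
  put $Q_U := P + H$. Its part of highest degree in $t$ is $P$, and it
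  belongs to $N$ because
  \[
  \bar Q_U E = \sum_l \bigl(\sigma_{\xi_l} h_l + \xi_l(h_l)\bigr) E
  = \sum_l \xi_l(h_l E). \qedhere
  \]
\end{proof}

\subsection{Proof of Proposition \ref{p:upper}}\label{ss:upper-pf}
Let $K$ be any integer exceeding the total degrees of the finitely many
polynomials $Q_U$. Call $|a| + K|b|$ the \emph{weight} of $x^at^b$. Order
the monomials by weight, breaking ties lexicographically. This order is
compatible with multiplication, and each monomial has only finitely many
predecessors. The \emph{leading monomial} of a nonzero polynomial is the
largest one occurring in it.

Every monomial of $Q_U$ has $|a| < K$, so the leading one lies in the part
of highest degree in $t$. It therefore involves only the variables in $U$,
each with exponent less than $K$. Next, $\partial/\partial t_i$ lowers
weight, so the two operations in \eqref{e:stable} multiply leading
monomials by $t_i$ and $x_i$, respectively. Thus every multiple of the
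leading monomial of $Q_U$ by a monomial is again the leading monomial of
an element of $N$.

It follows that a monomial in which at least $n+1$ variables have exponent
$\geq K$ is congruent modulo $N$ to a linear combination of smaller
monomials. By induction along the order, the subspace in the proposition
is spanned by the monomials of weight at most $w$ in which at least $n$ of
the $2n$ variables have exponent less than $K$. There are
$\binom{2n}{n}K^n$ ways to choose $n$ such variables and their exponents.
The other $n$ exponents have sum at most $w$, which leaves at most
$\binom{w+n}{n}$ choices. \qed

\section{Examples and generalizations}\label{s:ex}
\subsection{Examples}
\begin{example}
  Let $X = \{x_1x_2 = 1\} \subseteq \bA^2$, and let $\mfv$ be spanned by
  $\xi = x_1 \partial_{x_1} - x_2 \partial_{x_2}$, so that
  $\sigma_\xi = t_1 \bar x_1 - t_2 \bar x_2$. For the two sets $U$
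  containing $x_1$ and $x_2$, we can take $Q_U = x_1x_2 - 1$. For the
  other two, the multipliers $h = \bar x_1$ and $h = \bar x_2$ give
  \[
  Q_{\{x_1,t_1,t_2\}} = (t_1x_1^2 - t_2) + x_1, \qquad
  Q_{\{x_2,t_1,t_2\}} = (t_1 - t_2x_2^2) - x_2.
  \]
  So \eqref{e:bound} holds with $K=4$. The bound is far from sharp, as the
  coinvariants here are one-dimensional.
\end{example}
\begin{example}
  Characteristic zero was used to define $E$, and it cannot be dropped. In
  characteristic $\ell > 0$, the pair $(\bA^1, \bk\,\partial_x)$ satisfies
  \eqref{e:hyp}, but the monomials $x^{j\ell-1}$, $j \geq 1$, are linearly
  independent in the coinvariants.
\end{example}

\subsection{Differential operators}
\begin{remark}
  The Lie bracket was never used, so Theorem \ref{t:main} holds for any
  vector space of vector fields satisfying \eqref{e:hyp}. More generally,
  let $\Delta$ be a set of nonzero differential operators on $\bk[x]$
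  whose principal symbols $\sigma_L \in S$ have a common zero set of
  dimension at most $n$. Then $\bk[x]/\sum_{L \in \Delta} L(\bk[x])$ is
  finite-dimensional.

  Indeed, take $X = \bA^n$, and use $\sum_L L(\bk[x])$ in place of
  $\mfv(\cO_X)$ to define $N$. In Lemma \ref{l:elim}, write
  $P = \sum_l \sigma_{L_l} h_l$ with $h_l$ homogeneous of degree
  $e - \operatorname{ord} L_l$ in $t$, and set
  $Q_U := E^{-1} \sum_l L_l(h_l E)$. This lies in $N$, and equals $P$ plus
  terms of lower degree in $t$. The rest of \S \ref{s:count} is unchanged.
\end{remark}
\begin{remark}
  The module $M(X,\mfv)$ of \cite{ES12} is the quotient of $\caD_{\bA^n}$
  by the right ideal generated by the equations of $X$ and by lifts of the
  elements of $\mfv$. The principal symbols of these generators cut out
  the set $Z$ of \S \ref{ss:elim}, so $Z$ contains the singular support.
  The first paragraph of the proof of Lemma \ref{l:elim} thus also shows
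  that $M(X,\mfv)$ is holonomic, for the same reason as in
  \cite[Theorem 2.19]{ES12}. The rest of \S \ref{s:count} takes the place
  of the direct image theorem. We do not address the further results of
  \cite{ES12} on the composition factors and higher direct images of
  $M(X,\mfv)$.
\end{remark}

\end{document}
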